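\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Interval subdivisions beyond non-negative $h$-vectors]{Real-rootedness of Interval Subdivisions beyond Non-negative $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anwar and Nazir proved that the interval subdivision $\Int(\Delta)$ of a simplicial complex $\Delta$ has a real-rooted $h$-polynomial if the $h$-vector of $\Delta$ is non-negative. We prove it under a weaker assumption: for all $i\le s+2$, the $i$-th $h$-numbers of the links of the $s$-element faces have a non-negative sum. This covers all connected triangulated manifolds, with or without boundary, all connected Buchsbaum complexes, and all $(d-1)$-dimensional complexes with Serre's property $(S_{\lfloor d/2\rfloor+1})$. The roots are simple and are separated by those of the Eulerian polynomial. The same holds for the $r$-colored barycentric subdivision when $r\ge2$, but not when $r=1$. Both the slope and the constant in the range $i\le s+2$ are best possible.
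\end{abstract}

\maketitle

\section{Introduction}

This paper is about the simplicial complexes whose interval subdivision has a real-rooted $h$-polynomial. Let $\Delta$ be a simplicial complex of dimension $d-1$. Its interval subdivision $\Int(\Delta)$, due to Walker \cite{Wa}, consists of the chains of intervals $[A,B]$, $\emptyset\ne A\subseteq B\in\Delta$, ordered by inclusion. Brenti and Welker \cite{BW}, using a theorem of Br\"and\'en \cite{Br}, showed that the barycentric subdivision $\sd(\Delta)$ has a real-rooted $h$-polynomial whenever the $h$-vector of $\Delta$ is non-negative. Anwar and Nazir \cite{AN} obtained the same conclusion for $\Int(\Delta)$ under the same hypothesis.

Their theorem has been extended in several ways. Athanasiadis treated the $r$-colored barycentric subdivisions and other uniform triangulations \cite{A1}, and the barycentric subdivisions of cubical complexes with a non-negative cubical $h$-vector \cite{A2}. Liu and Mao \cite{LM} proved that the $h$-vector transformation for $\Int$ is totally positive. The real-rootedness statements in these papers all assume a non-negative simplicial or cubical $h$-vector. They apply to Cohen--Macaulay complexes, but not to a triangulated torus. Two other works do allow negative entries, both for the barycentric transformation. De Castro \cite{dC} adjoined certain differences to the compatible family of refined Eulerian polynomials. Juhnke, Samper and Venturello \cite{JSV} proved $\gamma$-non-negativity for barycentric subdivisions of closed manifolds of odd dimension.

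Our main result, Theorem \ref{main}, replaces the non-negativity of the $h$-vector by the weaker condition
\begin{equation}\tag{L}\label{L}
h_{s,i}(\Delta):=\sum_{F\in\Delta,\ |F|=s}h_i(\lk\,F)\ \ge\ 0\qquad\text{for } i\le s+2,\ \ s+i\le d.
\end{equation}
Under \eqref{L}, the $h$-polynomial of $\Int(\Delta)$ has only real and simple roots, and these are separated by the roots of the Eulerian polynomial $A_d(t)$. Condition \eqref{L} holds for every pure complex in which the link of each face $F$ has no reduced homology in the degrees $j\le|F|$ below its dimension. In particular, \emph{the interval subdivision of every connected triangulated manifold has a real-rooted $h$-polynomial}. The corresponding statement for $\sd(\Delta)$ is false.

We also show that \eqref{L} is optimal among conditions of its form: the inequalities $h_{s,i}\ge0$ for $i\le\alpha s+\beta$ force real-rootedness in all dimensions if and only if $\alpha\ge1$ and $\beta\ge2$ (Theorem \ref{optimal}). Moreover, the conclusion fails for some disconnected manifolds with boundary and for some normal pseudomanifolds.

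In Section 2 we express \eqref{L} through a linear functional and derive it from homological assumptions. In Section 3 we expand the $h$-polynomial of $\Int(\Delta)$ in two families of polynomials. Section 4 contains the main theorem, its proof, and a Charney--Davis inequality which needs no symmetry of the $h$-vector. Section 5 shows that the hypothesis is sharp.

\section{The $f$-vector and the $h$-numbers of Links}

From now on $\Delta$ has dimension $d-1$, where $d\ge2$, and we put $n=d-1$. Let $f_{k-1}$ be the number of $k$-element faces of $\Delta$, and let
\[
f(x)=f(\Delta,x)=\sum_{k=0}^d f_{k-1}x^k,\qquad
h(\Delta,t)=\sum_{i=0}^dh_i(\Delta)t^i=(1-t)^df\Big(\frac t{1-t}\Big).
\]
In \eqref{L}, the $h$-vector of the link of an $s$-element face is computed with $d-s$ in place of $d$. This is the usual $h$-vector if $\Delta$ is pure. Thus $h_{0,i}=h_i(\Delta)$, and the numbers $h_{1,i}$ form the short simplicial $h$-vector of Hersh and Novik \cite{HN}.

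Let $X$ be a variable and put $z=X-1$. Define a linear functional $\varphi=\varphi_\Delta$ on the polynomials in $X$ of degree at most $d$ by $\varphi(X^k)=f_{k-1}/\binom dk$. Then
\begin{equation}\label{umbral}
f(x)=\varphi\big((1+Xx)^d\big).
\end{equation}

\begin{lemma}\label{hsi}
For $s+i\le d$, we have $h_{s,i}(\Delta)=\binom ds\binom{d-s}i\,\varphi(X^sz^i)$.
\end{lemma}

\begin{proof}
Since $\sum_{|F|=s}f_{l-1}(\lk\,F)=\binom{s+l}sf_{s+l-1}$, we get
\[
h_{s,i}=\sum_{l=0}^i(-1)^{i-l}\binom{d-s-l}{i-l}\binom{s+l}s\binom d{s+l}\varphi(X^{s+l}).
\]
The product of the three binomial coefficients equals $\binom ds\binom{d-s}i\binom il$.
\end{proof}

For $c=0,1,2$, let $\cN_c$ be the convex cone in $\mathbb R[X]$ spanned by the polynomials $X^sz^i$ with $s\ge0$ and $0\le i\le s+c$. These generators are monic, so an element of degree at most $d$ involves only generators of degree at most $d$. By Lemma \ref{hsi},
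\begin{equation}\label{Lcone}
\eqref{L}\iff \varphi(R)\ge0\ \text{ for all } R\in\cN_2 \text{ with }\deg R\le d.
\end{equation}

\subsection*{Complexes satisfying \eqref{L}}
Fix a field of coefficients. A complex has Serre's property $(S_q)$ if $\widetilde H_j(\lk\,F)=0$ for all faces $F$, including $\emptyset$, and all $j<\min\{q-1,\dim\lk\,F\}$. For $q\ge2$ such a complex is pure. A pure complex is \emph{Buchsbaum} if $\widetilde H_j(\lk\,F)=0$ for all faces $F\neq\emptyset$ and all $j<\dim\lk\,F$. Triangulations of compact manifolds, with or without boundary, are Buchsbaum. We need the following result of Murai and Terai.

\begin{theorem}[{\cite[Theorem 1.1]{MT}}]\label{MT}
If a simplicial complex $\Gamma$ has property $(S_q)$, then $h_i(\Gamma)\ge0$ for $0\le i\le q$.
\end{theorem}

\begin{proposition}\label{classes}
Condition \eqref{L} holds in each of the following cases.
\begin{enumerate}
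\item The $h$-vector of $\Delta$ is non-negative.
\item $\Delta$ is pure, and $\widetilde H_j(\lk\,F)=0$ for all $F\in\Delta$ and all $j\le|F|$ with $j<\dim\lk\,F$.
\item $\Delta$ is a connected Buchsbaum complex.
\item $\Delta$ has property $(S_{\lfloor d/2\rfloor+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) we have $\varphi(z^i)\ge0$ for all $i\le d$. Since $X=1+z$, all the numbers $h_{s,i}$ are non-negative.

In case (2), let $|F|=s$. Every link in $\lk\,F$ is the link in $\Delta$ of a face with at least $s$ elements. Hence $\lk\,F$ has property $(S_{s+2})$, and Theorem \ref{MT} applies to it.

Case (3) is contained in (2). So is case (4), because $j\le|F|$ and $j\le d-|F|-2$ together give $j\le\lfloor d/2\rfloor-1$.
\end{proof}

\section{The $h$-polynomial Transformation}

For a polynomial $P(m)$ of degree $e$, let $\Lambda(P;t)$ be the rational function $\sum_{m\ge0}P(m)t^m$. It has the form $p(t)/(1-t)^{e+1}$ with $\deg p\le e$, and its expansion at infinity is
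\begin{equation}\label{infinity}
\Lambda(P;t)=-\sum_{m\ge1}P(-m)t^{-m};
\end{equation}
see \cite[Sections 4.2 and 4.3]{St}. Directly from the definition,
\begin{align}
\Lambda\big((m+y)P;t\big)&=\Big(t\frac{d}{dt}+y\Big)\Lambda(P;t),\label{derivative}\\
\Lambda\big(P(m);t\big)&=t\,\Lambda\big(P(m+1);t\big)\qquad\text{if }P(0)=0.\label{shift}
\end{align}
The Eulerian polynomial is $A_d(t)=(1-t)^{d+1}\Lambda((m+1)^d;t)$.

For an integer $r\ge1$, the \emph{$r$-colored barycentric subdivision} of $\Delta$ is the $r$-fold edgewise subdivision of $\sd(\Delta)$. We write $H_r(t)$ for its $h$-polynomial. The following formulas are known; see \cite{BW} and \cite[Section 3.2]{A1}.

\begin{proposition}\label{series}
We have $h(\Int(\Delta),t)=H_2(t)$, and for every $r\ge1$,
\begin{equation}\label{H}
\frac{H_r(t)}{(1-t)^d}=\Lambda\big(f(rm);t\big)-t\,\Lambda\big(f(rm+r-1);t\big).
\end{equation}
\end{proposition}

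\begin{proof}
The right-hand side is $1+\sum_{m\ge1}\big(f(rm)-f(rm-1)\big)t^m$. For $r=1$, \eqref{H} is the formula $H_1(t)=(1-t)^{d+1}\Lambda(f(m);t)$ of Brenti and Welker. Passing to the $r$-fold edgewise subdivision keeps every $r$-th coefficient of the series $h/(1-t)^d$. This gives \eqref{H} for all $r$.

For $m\ge1$, the coefficient of $t^m$ in $h(\Int(\Delta),t)/(1-t)^d$ is the number of multichains of $m$ intervals, that is, of sequences
\[
\emptyset\ne A_m\subseteq\dots\subseteq A_1\subseteq B_1\subseteq\dots\subseteq B_m\in\Delta.
\]
For a fixed $B_m$ with $k$ elements there are $(2m)^k-(2m-1)^k$ of them. So the total is $f(2m)-f(2m-1)$.
\end{proof}

By \eqref{infinity} and \eqref{H}, the coefficient of $t^d$ in $H_r(t)$ is $(-1)^df(-1)=h_d(\Delta)$.

We expand the two terms of \eqref{H} in different families. For $0\le l\le n$ and $a,b\ge0$, put
\[
E_l(m)=(m+1)\,m^l(m+2)^{n-l},\qquad J_{a,b}=\int_z^{rX}(U+z)^a(U-z)^b\,dU.
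\]
Here $J_{a,b}$ is a polynomial in $X$ of degree at most $a+b+1$, and
\begin{equation}\label{Jdiff}
J_{a+1,b}-J_{a,b+1}=2zJ_{a,b}.
\end{equation}
The family $E_l$ is a variant of the family $m(2m-1)^{l}(2m+1)^{n-1-l}$ used for cubical complexes in \cite{A2}.

\begin{lemma}\label{expansion}
As polynomials in $m$,
\begin{align}
f(rm)&=\sum_{l=0}^d\binom dl\varphi\big((rX-1)^l\big)\,m^l(m+1)^{d-l},\label{even}\\
f(rm+r-1)&=\varphi(z^d)\,m^d+\frac d{2^n}\sum_{l=0}^n\binom nl\varphi(J_{l,n-l})\,E_l(m).\label{odd}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{even} follows from \eqref{umbral} and the identity $1+rXm=(m+1)+(rX-1)m$. For \eqref{odd}, note that $1+X(rm+r-1)=rX(m+1)-z$ and
\[
\big(rX(m+1)-z\big)^d-(zm)^d=d\,(m+1)\int_z^{rX}\big(U(m+1)-z\big)^n\,dU.
\]
Substitute $U(m+1)-z=\frac12\big((U+z)m+(U-z)(m+2)\big)$, expand by the binomial theorem, and apply $\varphi$.
\end{proof}

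\section{Real-rootedness of the $h$-polynomial}

Let $t_1>t_2>\dots>t_{d-1}$ be the roots of $A_d(t)$, which are negative and simple, and put $t_0=0$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Delta$ be a $(d-1)$-dimensional simplicial complex satisfying \eqref{L}, and let $r\ge2$. Then
\begin{equation}\label{signs}
(-1)^jH_r(t_j)>0\qquad\text{for }1\le j\le d-1.
\end{equation}
Consequently $H_r(t)$, and in particular $h(\Int(\Delta),t)$, has only real and simple roots. Each interval $(t_j,t_{j-1})$, $1\le j\le d-1$, contains exactly one root. If $h_d(\Delta)>0$, there is one more root, which is less than $t_{d-1}$. If $h_d(\Delta)<0$, there is one more root, which is greater than $1$.
\end{theorem}

The proof has two independent parts. We first find the signs at $t_j$ of the series attached to the two families in Lemma \ref{expansion}. Then we show that $J_{a,b}$ lies in $\cN_1$.

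\subsection*{Signs at the Eulerian roots}
For $y=(y_1,\dots,y_e)\in[0,2]^e$, put
\[
P_y(m)=(m+1)\prod_{i=1}^e(m+y_i),\qquad g_y(u)=\Lambda(P_y;-u).
\]
Since $P_y(-1)=0$, formula \eqref{infinity} gives $g_y(u)=O(u^{-2})$ as $u\to\infty$. Hence $g_y(u)=p_y(u)/(1+u)^{e+2}$ for a nonzero polynomial $p_y$ of degree at most $e$. The next lemma adapts the classical proof, by Rolle's theorem, that Eulerian polynomials are real-rooted.

\begin{lemma}\label{rolle}
For $y\in(0,2)^e$, the polynomial $p_y$ has $e$ simple positive roots $\zeta_1(y)<\dots<\zeta_e(y)$. Each $\zeta_j$ is strictly increasing in every coordinate of $y$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Let $g=g_{(y_1,\dots,y_{e-1})}$. Its positive zeros cut $(0,\infty)$ into $e$ open intervals. For $0<c<2$, the function $u^cg(u)$ tends to $0$ at both ends of each interval. By \eqref{derivative},
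\[
g_{(y_1,\dots,y_{e-1},c)}=ug'+cg=u^{1-c}(u^cg)'.
\]
By Rolle's theorem this function has a zero in each interval. By the degree bound, it has exactly one in each, and this zero is simple.

Thus on each interval the continuous function $-ug'/g$ takes every value $c\in(0,2)$ exactly once. At the right end of the interval it tends to $+\infty$ or to a limit which is at least $2$. By the intermediate value theorem, the point where it equals $c$ moves to the right as $c$ increases. Since $P_y$ is symmetric in $y_1,\dots,y_e$, the same holds for every coordinate.
\end{proof}

Count $\infty$ as a root of $p_y$ with multiplicity $e-\deg p_y$. The roots then depend continuously on $y\in[0,2]^e$. So the $\zeta_j$ extend to weakly increasing functions $[0,2]^e\to[0,\infty]$, which list the roots of $p_y$ in order. Near $u=0$ we have $g_y(u)=P_y(0)-P_y(1)u+\cdots$, with $P_y(0)\ge0$ and $P_y(1)>0$. Therefore, if $u>0$ is not a root of $p_y$, then
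\begin{equation}\label{count}
\operatorname{sign} g_y(u)=(-1)^{\#\{i\,:\ \zeta_i(y)<u\}}.
\end{equation}

Now take $e=n$. Since $P_{(1,\dots,1)}=(m+1)^d$, the numbers $u_j=-t_j$ are given by $u_j=\zeta_j(1,\dots,1)$. Define linear functionals
\[
\ell_j(P)=(-1)^j\Lambda(P;t_j)\qquad(1\le j\le n).
\]

\begin{lemma}\label{sign}
For every $y\in[0,2]^n$, the number $\ell_j(P_y)$ has the same sign as $u_j-\zeta_j(y)$.
\end{lemma}

\begin{proof}
By \eqref{count}, it is enough to show that $\zeta_{j+1}(y)>u_j$ if $j<n$, and that $\zeta_{j-1}(y)<u_j$ if $j>1$. Formula \eqref{shift} gives
\[
p_{(0,\dots,0)}=-u\,p_{(1,\dots,1,2)},\qquad p_{(1,\dots,1,0)}=-u\,p_{(2,\dots,2)}.
\]
Multiplication by $u$ exchanges a root at $\infty$ for a root at $0$, and so raises the index of every other root by one. Hence
\begin{align*}
\zeta_{j+1}(y)&\ge\zeta_{j+1}(0,\dots,0)=\zeta_j(1,\dots,1,2)\ge\zeta_j(1,\dots,1,\tfrac32)>u_j,\\
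\zeta_{j-1}(y)&\le\zeta_{j-1}(2,\dots,2)=\zeta_j(1,\dots,1,0)\le\zeta_j(1,\dots,1,\tfrac12)<u_j.\qedhere
\end{align*}
\end{proof}

Part (1) of the next lemma is a form of the known interlacing of the refined Eulerian polynomials; see \cite{A1}.

\begin{lemma}\label{weights}
Fix $1\le j\le n$.
\begin{enumerate}
\item The number $\ell_j\big(m^l(m+1)^{d-l}\big)$ is zero for $l=0$ and $l=d$, and positive for $0<l<d$.
\item We have $\sum_{k=0}^n\binom nk\ell_j(E_k)=0$, and
\[
W_l:=\sum_{k=l+1}^n\binom nk\ell_j(E_k)>0\qquad\text{for }0\le l\le n-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $l=0$ is the definition of $t_j$, and the case $l=d$ follows from it by \eqref{shift}. For $0<l<d$ the polynomial is $P_y$, where $y$ has $l$ coordinates equal to $0$ and the others equal to $1$. Then $\zeta_j(y)\le\zeta_j(1,\dots,1,\frac12)<u_j$, and Lemma \ref{sign} applies.

(2) The first claim holds because $\sum_k\binom nkE_k=2^n(m+1)^d$. We have $E_k=P_y$, where $y$ has $k$ coordinates equal to $0$ and the others equal to $2$. The root $\zeta_j(y)$ weakly decreases as $k$ grows. By Lemma \ref{sign}, the sign of $\ell_j(E_k)$ is a weakly increasing function of $k$. Also $\ell_j(E_n)>0$ by (1).

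If $\ell_j(E_{l+1})\ge0$, then all terms of $W_l$ are non-negative and the last one is positive. Otherwise $\ell_j(E_k)<0$ for all $k\le l$, and $W_l=-\sum_{k\le l}\binom nk\ell_j(E_k)>0$.
\end{proof}

\subsection*{The polynomials $J_{a,b}$}
Put $Y=Xz$ and $Z=2X-1$, so that
\[
X=1+z,\qquad z^2=Y-z,\qquad Z=1+2z,\qquad Z^2=1+4Y.
\]
Every $R\in\mathbb R[X]$ can be written uniquely as $R=A(Y)+zB(Y)$. We write $A\ge0$ if all coefficients of $A$ are non-negative. Let $\cZ$ be the cone of polynomials in $Z$ with non-negative coefficients. It is closed under multiplication. It contains $X$, and it contains $\lambda X-1$ for every $\lambda\ge2$.

\begin{lemma}\label{cones}
Let $R=A(Y)+zB(Y)$.
\begin{enumerate}
\item $R\in\cN_1$ if and only if $A\ge0$ and $B\ge0$.
\item If $R\in\cN_2$, then $A\ge0$.
\item $\cZ\subseteq\cN_1$. Moreover, if the odd powers of $Z$ have non-negative coefficients in $R$, then $B\ge0$.
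\end{enumerate}
\end{lemma}

\begin{proof}
The generators of $\cN_1$ are the polynomials $X^eY^k$ and $zY^k$ with $e,k\ge0$. Since $X(A+zB)=(A+YB)+zA$, statement (1) follows. The remaining generators of $\cN_2$ are $z^2Y^k=Y^{k+1}-zY^k$, which gives (2). For (3), use $Z^{2k}=(1+4Y)^k$ and $Z^{2k+1}=(1+2z)(1+4Y)^k$.
\end{proof}

By definition, $\cN_c\cN_{c'}\subseteq\cN_{c+c'}$ for $c+c'\le2$, and $z\in\cN_1$. In bounded degree all our cones are finitely generated, so they are closed under integration over a parameter.

\begin{proposition}\label{key}
If $r\ge2$, then $J_{a,b}\in\cN_1$ for all $a,b\ge0$.
\end{proposition}

\begin{proof}
Write $I[V,V']=\int_V^{V'}(U+z)^a(U-z)^b\,dU$, so that $J_{a,b}=I[z,rX]$. We compute four pieces of this integral.

First, for real numbers $1\le\lambda_1\le\lambda_2$, the substitution $U=\lambda X$ gives
\begin{equation}\label{p1}
I[\lambda_1X,\lambda_2X]=X\int_{\lambda_1}^{\lambda_2}\big((\lambda+1)X-1\big)^a\big((\lambda-1)X+1\big)^b\,d\lambda\ \in\cZ.
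\end{equation}
Next, the substitutions $U=X-\theta$ and $U=X+\theta$ give
\begin{align}
I[z,X]&=\int_0^1(Z-\theta)^a(1-\theta)^b\,d\theta,\label{p2}\\
I[X,X+1]&=\int_0^1(Z+\theta)^a(1+\theta)^b\,d\theta.\notag
\end{align}
Each coefficient of the second integrand, as a polynomial in $Z$, is at least the absolute value of the corresponding coefficient of the first. Hence
\begin{equation}\label{p3}
I[z,X+1]\in\cZ.
\end{equation}
Finally, the substitution $U=X+1+\theta z$ gives
\[
I[X+1,2X]=z\int_0^1(2X+\theta z)^a(2+\theta z)^b\,d\theta.
\]
For $0\le\theta\le1$ we have $2X+\theta z\in\cN_1$ and $2+\theta z=(2-\theta)+\theta X\in\cN_0$. Also
\[
(2X+\theta z)^2=(2+\theta)^2Y+(4-\theta^2)X+\theta^2\in\cN_0.
\]
So $I[X+1,2X]$ lies in $\cN_1$ if $a$ is even, and in $\cN_2$ if $a$ is odd. Now
\[
J_{a,b}=I[z,X+1]+I[X+1,2X]+I[2X,rX].
\]
By \eqref{p1}, \eqref{p3} and Lemma \ref{cones}(3), we conclude that $J_{a,b}\in\cN_1$ if $a$ is even, and that $J_{a,b}\in\cN_2$ if $a$ is odd.

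Let $a$ be odd, and write $J_{a,b}=A(Y)+zB(Y)$. Then $A\ge0$ by Lemma \ref{cones}(2). For $B$ we use the other splitting $J_{a,b}=I[z,X]+I[X,rX]$. Since $a$ is odd, the odd powers of $Z$ have non-negative coefficients in \eqref{p2}. The second summand lies in $\cZ$ by \eqref{p1}. Thus $B\ge0$ by Lemma \ref{cones}(3), and $J_{a,b}\in\cN_1$ by Lemma \ref{cones}(1).
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Fix $1\le j\le n$. By \eqref{H},
\[
\frac{(-1)^jH_r(t_j)}{(1-t_j)^d}=\ell_j\big(f(rm)\big)+u_j\,\ell_j\big(f(rm+r-1)\big).
\]
We show that the first term is positive and the second is non-negative.

Since $(rX-1)^l\in\cZ\subseteq\cN_2$, all coefficients in \eqref{even} are non-negative by \eqref{Lcone}. The coefficient with $l=1$ is $rf_0-d>0$. So $\ell_j(f(rm))>0$ by Lemma \ref{weights}(1).

Now apply $\ell_j$ to \eqref{odd}. The term with $m^d$ vanishes. Summation by parts, using Lemma \ref{weights}(2) and \eqref{Jdiff}, gives
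\begin{align*}
\ell_j\big(f(rm+r-1)\big)&=\frac d{2^n}\sum_{l=0}^{n-1}W_l\,\varphi\big(J_{l+1,n-l-1}-J_{l,n-l}\big)\\
&=\frac d{2^{n-1}}\sum_{l=0}^{n-1}W_l\,\varphi\big(zJ_{l,n-l-1}\big).
\end{align*}
By Proposition \ref{key}, each $zJ_{l,n-l-1}$ lies in $\cN_2$, and its degree is at most $d$. So the sum is non-negative by \eqref{Lcone}. This proves \eqref{signs}.

Since $H_r(0)=1$, each of the $d-1$ intervals $(t_j,t_{j-1})$ contains an odd number of roots, counted with multiplicity. As $\deg H_r\le d$, each contains exactly one. Recall that the coefficient of $t^d$ is $h_d(\Delta)$. If it is zero, there are no other roots. If it is positive, then $H_r$ has sign $(-1)^d$ near $-\infty$, so there is a root less than $t_{d-1}$. If it is negative, there is a root greater than $1$, because $H_r(1)$ is the number of $(d-1)$-dimensional faces of the subdivision. \hfill$\square$

\subsection*{Consequences}
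Combining Theorem \ref{main} with Proposition \ref{classes}, we obtain the following statement. Case (1) of that proposition recovers the real-rootedness theorem of \cite{AN}.

\begin{corollary}
Let $\Delta$ be as in any case of Proposition \ref{classes}, for instance a triangulation of a connected compact manifold, with or without boundary. Then the $h$- and $f$-polynomials of $\Int(\Delta)$ have only real roots. In particular, the $f$-vector of $\Int(\Delta)$ is log-concave and unimodal.
\end{corollary}

The Charney--Davis inequality was proved in \cite{AN} for complexes with a non-negative symmetric $h$-vector. It holds strictly, and without symmetry, under \eqref{L}.

\begin{corollary}
If $d$ is even and $\Delta$ satisfies \eqref{L}, then $(-1)^{d/2}h(\Int(\Delta),-1)>0$.
\end{corollary}

\begin{proof}
The polynomial $A_d(t)$ is palindromic of degree $d-1$, so its middle root is $t_{d/2}=-1$. Apply \eqref{signs}.
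\end{proof}

\begin{example}
The $7$-vertex torus has $h$-vector $(1,4,10,-1)$, and
\[
h(\Int(\Delta),t)=1+165t+171t^2-t^3.
\]
This polynomial has two negative roots and one root greater than $1$. A criterion which assumes a non-negative simplicial or cubical $h$-vector cannot apply here, since it would force non-negative coefficients.
\end{example}

\section{Sharpness of the Hypothesis}

We first observe that the assumption $r\ge2$ is needed.

\begin{example}
Let $\Delta$ be the solid torus with facets $\{i,i+1,i+2,i+3\}$, $i\in\mathbb Z/7\mathbb Z$. It is a connected manifold with boundary, and $f(x)=1+7x+21x^2+21x^3+7x^4$. We find
\begin{align*}
h(\sd(\Delta),t)&=1+52t+104t^2+10t^3+t^4,\\
h(\Int(\Delta),t)&=1+318t+874t^2+150t^3+t^4.
\end{align*}
The second polynomial is real-rooted by Theorem \ref{main}. The first is not even log-concave, since $10^2<104$.
\end{example}

Our main aim in this section is the following theorem.

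\begin{theorem}\label{optimal}
For real numbers $\alpha$ and $\beta$, the following are equivalent.
\begin{enumerate}
\item For every $d$ and every $(d-1)$-dimensional simplicial complex $\Delta$ with $h_{s,i}(\Delta)\ge0$ whenever $i\le\alpha s+\beta$ and $s+i\le d$, the polynomial $h(\Int(\Delta),t)$ is real-rooted.
\item $\alpha\ge1$ and $\beta\ge2$.
\end{enumerate}
\end{theorem}

All our counterexamples rest on one test. For a polynomial $p$ of degree at most $d$, put
\begin{gather*}
c_0=p(-1),\qquad c_1=p(-3)-p(-2),\qquad c_2=p(-5)-p(-4),\\
\delta(p)=c_1^2+dc_0^2-2c_0c_2.
\end{gather*}

\begin{lemma}\label{test}
If $\delta(f)<0$, then $h(\Int(\Delta),t)$ has a non-real root.
\end{lemma}

\begin{proof}
The assumption implies $c_0\ne0$, so $h(\Int(\Delta),t)$ has $d$ complex roots $\rho_1,\dots,\rho_d$. By \eqref{infinity} and \eqref{H}, with $w=1/t$,
\[
c_0\prod_{i=1}^d\frac{1-\rho_iw}{1-w}=c_0+c_1w+c_2w^2+\cdots.
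\]
Divide by $c_0$, take logarithms, and compare the coefficients of $w^2$. This gives $\sum_i\rho_i^2=\delta(f)/c_0^2<0$.
\end{proof}

\begin{example}\label{disconnected}
Let $d\ge3$ be odd, and let $\Delta$ be the disjoint union of $N$ simplices of dimension $d-1$. Then $f=1+Np$ with $p=(1+x)^d-1$, and
\[
\delta(p)=(2^d-1)^2+d-2(4^d-3^d)<4^d-2(4^d-3^d)<0.
\]
As $\delta(f)/N^2\to\delta(p)$, the polynomial $h(\Int(\Delta),t)$ is not real-rooted for large $N$. Here $h_{s,i}\ge0$ for all $s\ge1$, and $h_{0,0},h_{0,1}\ge0$. In particular, connectedness cannot be dropped for manifolds with boundary or for Buchsbaum complexes.
\end{example}

\begin{proposition}\label{slope}
For every $k\ge1$ there is a simplicial complex $\Delta$ such that $h_{s,i}(\Delta)\ge0$ whenever $s>k$ or $s+i\le2k$, while $h(\Int(\Delta),t)$ is not real-rooted.
\end{proposition}

\begin{proof}
For $R\in\mathbb R[X]$, let $\psi(R)$ be the sum of the residues of $R/(X^{k+1}z^k)$ at $X=0$ and $X=1$. Expanding at infinity, we get
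\[
\psi(X^l)=0\ \text{ for }l<2k,\qquad \psi(X^l)=\binom{l-k-1}{k-1}\ \text{ for }l\ge2k.
\]
Hence $\psi(X^sz^i)\in\{0,1\}$ if $s+i\le2k$. If $s>k$, then $\psi(X^sz^i)$ is the coefficient of $z^{k-1}$ in $(1+z)^{s-k-1}z^i$, which is also non-negative. For $d\ge2k$, put
\[
D(x)=\psi\big((1+Xx)^d\big)=\sum_{l=2k}^dD_lx^l.
\]
The coefficients $D_l$ are positive integers.

We claim that $\delta(D)<0$ for all large even $d$. For $x=-1$ only the residue at $X=0$ contributes, and $D(-1)=\binom{d-k}k$. For a fixed $x\le-2$, the residue at $X=0$ is $O(d^k)$. The residue at $X=1$ is the coefficient of $z^{k-1}$ in $(1+x+xz)^d(1+z)^{-k-1}$, which is asymptotic to
\[
\frac{d^{k-1}}{(k-1)!}\Big(\frac x{1+x}\Big)^{k-1}(1+x)^d.
\]
So, as $d\to\infty$ through even values,
\[
c_0\sim\frac{d^k}{k!},\qquad c_1=O(d^{k-1}2^d),\qquad c_2\sim\Big(\frac54\Big)^{k-1}\frac{d^{k-1}}{(k-1)!}\,4^d.
\]
Thus $2c_0c_2$ is positive and of order $d^{2k-1}4^d$, while $c_1^2+dc_0^2=O(d^{2k-2}4^d)$. This proves the claim. Fix such a $d$.

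It remains to approximate $D$ by a complex. Let $M$ be a large integer. For $2k\le l\le d$, let $q_l$ be the least integer with $\binom{q_l}l\ge MD_l$. It is of order $M^{1/l}$. Hence, for large $M$ and $l<d$, we have $q_{l+1}\le q_l$ and $\binom{q_{l+1}}l\le MD_l$. Choose a family $\mathcal F_l$ of $MD_l$ subsets of $[q_l]$ of size $l$, which for $l<d$ contains all $l$-subsets of $[q_{l+1}]$.

Let $\Gamma$ be the join of the complex of all subsets of $[q_{2k}]$ of size at most $2k-1$ with a simplex on $d-2k+1$ new vertices. It is Cohen--Macaulay of dimension $d-1$, so its $h$-vector is non-negative. It has $O(M^{1-1/(2k)})$ faces. The union $\Delta=\Gamma\cup\mathcal F_{2k}\cup\dots\cup\mathcal F_d$ is a simplicial complex of dimension $d-1$, and
\[
f(\Delta,x)=f(\Gamma,x)+MD(x),\qquad\varphi_\Delta=\varphi_\Gamma+M\psi.
\]
As in the proof of Proposition \ref{classes}(1), $\varphi_\Gamma(X^sz^i)\ge0$ for all $s+i\le d$. So $\Delta$ satisfies the required inequalities by Lemma \ref{hsi}. Finally $\delta(f)/M^2\to\delta(D)<0$ as $M\to\infty$, and Lemma \ref{test} applies.
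\end{proof}

\subsection*{Proof of Theorem \ref{optimal}}
Theorem \ref{main} shows that (2) implies (1), the case $d\le1$ being trivial. If $\beta<2$, then Example \ref{disconnected} contradicts (1). If $\alpha<1$, choose $k$ so large that $\beta\le2k$ and $(1+\alpha)k+\beta\le2k$. Then $s\le k$ and $i\le\alpha s+\beta$ imply $s+i\le2k$, and Proposition \ref{slope} contradicts (1). \hfill$\square$

\medskip
Our last example shows that the result for manifolds does not extend to normal pseudomanifolds, that is, to pseudomanifolds with property $(S_2)$.

\begin{example}
Let $C$ be the complex of non-attacking rook placements on a $10\times11$ board. Its links are the analogous complexes for the boards of size $e\times(e+1)$. These consist of two points for $e=1$ and are connected for $e\ge2$. So $C$ is a normal pseudomanifold, and so is the join $\Delta=C*C$, which has dimension $19$. We have $f(\Delta,x)=f(C,x)^2$, where
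\[
\frac{f(C,x)}{11!}=\sum_{k=0}^{10}\binom{10}k\frac{x^{10-k}}{(k+1)!}.
\]
At $x=-1,\dots,-5$ the values of this sum, rounded, are
\[
-0.0612,\qquad-154.6,\qquad100.5,\qquad1.543\cdot10^5,\qquad2.565\cdot10^6.
\]
For $p=f(\Delta,x)/(11!)^2$ we get $3\cdot10^{-3}<c_0<4\cdot10^{-3}$, $|c_1|<2\cdot10^4$ and $c_2>6\cdot10^{12}$. Hence $\delta(p)<0$, and $h(\Int(\Delta),t)$ is not real-rooted.
\end{example}

\begin{remark}
Proposition \ref{slope} also shows that the range $i\le s+2$ in \eqref{L} cannot be shortened to $i\le s$ for even a single value $s\ge1$. We have not determined the values $s\ge1$ for which it can be shortened to $i\le s+1$. Also, the complexes in Proposition \ref{slope} need not be pure. So Theorem \ref{optimal} concerns the numerical condition \eqref{L}, and it leaves open whether the homological condition in Proposition \ref{classes}(2) is optimal in the same sense.
\end{remark}

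\end{document}
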